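\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\sN}{{\mathcal{N}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{CR singular sets of Levi-flat submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension and codimension, exactly which germs occur at
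a general point of the CR singular set of a real-analytic Levi-flat submanifold
that is generic at its CR points. The submanifold is not assumed to be the
image of a CR manifold. In codimension 2 the CR singular set is always
Levi-flat or complex. In every higher codimension this fails, even for images,
which settles a case left open by Lebl, Minor, Shroff, Son, and Zhang. The
main tool is a structure theorem: near a point on a complex curve that leaves
the CR singular set, the submanifold is a holomorphic image of a transverse
intersection of nonsingular Levi-flat hypersurfaces. In codimension 2 we prove
this at every point. We also give a Levi-flat hypervariety in $\C^4$ with no
Levi-flat stratification.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $M \subset \C^n$ be a connected real-analytic submanifold of real
codimension $d$, where $2 \leq d < n$, and put $k=n-d$. Recall that $M$ is
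\emph{generic} at $p$ if $T_pM+iT_pM=\C^n$. We always assume that this holds
at some point. The points where it fails then form a proper subvariety
$S \subset M$, the \emph{CR singular set}. We call $M$ \emph{Levi-flat} if
$M \setminus S$ is foliated by complex manifolds of dimension $k$. Such
submanifolds are higher dimensional analogues of the surfaces in $\C^2$ studied
by Bishop~\cite{Bishop} and Moser and Webster~\cite{MW}.

Lebl, Minor, Shroff, Son, and Zhang~\cite{LMSSZ}, following an observation of
Ebenfelt and Rothschild~\cite{ER}, considered CR singular images of generic
submanifolds. Suppose that $M$ is the diffeomorphic image of an open subset of
$\R^d \times \C^k$ under a real-analytic CR map. They proved that $S$ meets
each leaf in a complex variety, that $\dim_\R S \geq 2k$ if $S$ is nonempty,
and that $S$ is Levi-flat or complex at a general point if $d=2$. For $d=3$
they left the flatness of $S$ undecided in one case. They also showed that not
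every Levi-flat is such an image. Gong and Lebl~\cite{GL} then classified the
quadratic parts of Levi-flats of codimension 2, and proved that those of two of
the types are images, so that \cite{LMSSZ} applies to them. Images were studied
further by Lebl, Noell, and Ravisankar~\cite{LNR}. Here we drop the assumption
that $M$ is an image, and ask:
\begin{enumerate}[(i)]
\item What replaces the parametrization by $\R^d \times \C^k$?
\item Which CR manifolds occur as $S$? In particular, when must $S$ be
Levi-flat, and how small can it be?
\end{enumerate}

In Section~\ref{section:disc} we replace $\R^d \times \C^k$ by a \emph{model},
that is, a transverse intersection $\{\Im h_1=\dots=\Im h_d=0\}$ of nonsingular
Levi-flat hypersurfaces. A model may itself be CR singular. We prove
(Theorem~\ref{thm:disc}) that $M$ is a diffeomorphic holomorphic image of a
model near $p$ as soon as one complex curve in $M$ through $p$ is not contained
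in $S$. It follows that $S$ meets every complex subvariety of $M$ in a complex
variety.

The main result, Theorem~\ref{thm:main} in Section~\ref{section:sing}, answers
the second question. At a general point, $S$ is a nongeneric CR manifold of
one of three kinds: it is foliated by complex $k$-manifolds, or it has
codimension 2 in $M$ and is foliated by complex $(k-1)$-manifolds, or it is
Levi-flat with dimensions in an explicit range. Conversely, every such germ is
the CR singular set of some $M$. Thus the flatness theorem of \cite{LMSSZ}
holds for all Levi-flats of codimension 2, and it is false, even for images,
whenever $n>d\geq 3$. We also obtain sharp lower bounds for the dimension of
$S$ and of its nonflat part. For instance, isolated CR singularities exist
only when $d=2$.

In Section~\ref{section:two} we show that a Levi-flat of codimension 2 is an
image of a model at every point (Theorem~\ref{thm:two}). The model can be
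taken to be $\bar w=g(z,w)$, one of the mixed-holomorphic submanifolds of
\cite{GL}. Section~\ref{section:examples} contains the constructions. There
we show that the analogous statement fails for every $d \geq 4$. We do not
know whether it holds for $d=3$; the classification of $S$ does not depend on
this. Finally, one motivation of \cite{LMSSZ} was to go from Lebl's theorem
\cite{Lebl} on the singular locus of a Levi-flat hypervariety to a Levi-flat
stratification. Example~\ref{ex:strat} is a reducible algebraic Levi-flat
hypervariety in $\C^4$ that has none.

Segre varieties have been used to study Levi foliations near singular points
by Burns and Gong~\cite{BG} and Shafikov and Sukhov~\cite{SS} for
hypervarieties, and in \cite{BFM,PSS} for Levi-flat subsets of higher
codimension. Our first integrals also come from Segre varieties, but we exploit
the fact that the complexification of $M$ is nonsingular.

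\section{Preliminaries} \label{section:prelim}

Our general reference is \cite{BER}. From now on $M$, $S$, $d$, and $k$ are as
in the introduction and $M$ is Levi-flat. A real-analytic CR submanifold is
Levi-flat if it is locally biholomorphically equivalent to
$\R^s \times \C^j \times \{0\}$. We include the complex and the totally real
submanifolds. Foliations are real-analytic. If a submanifold $K$ of dimension
$s+2j$ is foliated by complex $j$-manifolds, then locally there is a
real-analytic diffeomorphism
\begin{equation} \label{eq:param}
G \colon (\R^s \times \C^j,0) \to K
\end{equation}
that is holomorphic in the second variable. Its inverse consists of $s$ first
integrals and $j$ complex linear functions that are coordinates on a leaf.

For a holomorphic map $f$ we write $\bar f(t)=\overline{f(\bar t)}$, and
$\Crit f$ for the set where $f$ is not a submersion. Suppose $0 \in M$. In a
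small ball $B$ about $0$, $M$ is given by $d$ independent real equations
$r(z,\bar z)=0$, and its complexification is the complex manifold
$\sM=\{(z,\zeta) \in B \times B : r(z,\zeta)=0\}$. If $\varphi$ is a
holomorphic map of a connected complex manifold into $M \cap B$, then
polarization gives
\begin{equation} \label{eq:polar}
r\bigl(\varphi(t),\overline{\varphi(t')}\bigr)=0 \quad \text{for all } t,t'.
\end{equation}
For $q \in (M \cap B) \setminus S$ there is a biholomorphism
$\Psi \colon (\C^d \times \C^k,0) \to (\C^n,q)$ taking $\R^d \times \C^k$ onto
$M$. Near $(q,\bar q)$ we then have
\begin{equation} \label{eq:flat}
\sM=\bigl\{\bigl(\Psi(y,\xi),\bar\Psi(y,\xi')\bigr) :
y \in \C^d,\ \xi,\xi' \in \C^k\bigr\}.
\end{equation}

We need a result of Forn\ae ss; see \cite[Theorem 6.23]{Kohn} or \cite{Lebl}.

\begin{lemma}[Forn\ae ss] \label{lemma:F}
Let $X$ be a real-analytic subvariety of an open set in $\C^n$. The set $X_k$
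of points at which $X$ contains a germ of a $k$-dimensional complex variety is
closed in $X$.
\end{lemma}

In particular $M_k=M$, as $M \setminus S$ is dense in $M$.

\begin{defn}
A \emph{model} is a germ $N=\{\Im h=0\}$, where
$h \colon (\C^n,0) \to (\C^d,0)$ is holomorphic of generic rank $d$ and $\Im h$
is a submersion to $\R^d$. We say $M$ is an \emph{image of a model} at $p$ if
some holomorphic germ $F \colon (\C^n,0) \to (\C^n,p)$ restricts to a
diffeomorphism of a model $N$ onto $(M,p)$. If $F$ can be chosen invertible,
we say $M$ \emph{is a model} at $p$.
\end{defn}

For $u \in N$ and $q=F(u)$ we have $T_qM+iT_qM=dF(T_uN+iT_uN)$, and $N$ is
generic exactly where $h$ is a submersion. Hence, as in
\cite[Lemma 4.2]{LMSSZ},
\begin{equation} \label{eq:S}
S=F\bigl(N \cap (\Crit h \cup \Crit F)\bigr).
\end{equation}

\section{Discs leaving the CR singular set} \label{section:disc}

The following theorem is the basis of the classification.

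\begin{thm} \label{thm:disc}
Suppose that $M$ contains a germ of a complex curve at $p$ that is not
contained in $S$. Then $M$ is an image of a model at $p$.
\end{thm}

The model will be the disjoint union of the Segre varieties of the points of a
transversal to the Levi foliation. The point of the proof is that a certain
Jacobian could only vanish on a discrete subset of a bidisc.

\begin{proof}
Let $p=0$. Choose $B$ so small that, for some linear map
$\ell \colon \C^{2n} \to \C^{2n-d}$, the pair $(r,\ell)$ is a coordinate system
on $B \times B$. By hypothesis there is a holomorphic map $\varphi$ of the
unit disc $\Delta$ into $M \cap B$ with $\varphi(0)=0$ and
$q=\varphi(t_0) \notin S$ for some $t_0$. Take $\Psi$ as in \eqref{eq:flat}
and put
\begin{equation}
R(y,z,\xi')=r\bigl(z,\bar\Psi(y,\xi')\bigr)
\end{equation}
for $z \in B$ and small $(y,\xi')$. The differential of $R$ has rank $d$, and
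by \eqref{eq:polar} the manifold $\{R=0\}$ contains all points
$(0,\varphi(t),0)$. Near $(0,q,0)$ this manifold is invariant under
translations in $\xi'$, by \eqref{eq:flat}. So $\partial R/\partial \xi'$
vanishes on it near $(0,q,0)$, and hence on the connected component of that
point. Therefore $\partial R/\partial(y,z)$ has rank $d$ at every
$(0,\varphi(t),0)$.

It follows that a connected neighborhood $U$ of the disc $u(t)=(0,\varphi(t))$
in the set $\{(y,z) : R(y,z,0)=0\}$ is a complex manifold of dimension $n$.
Define on $U$
\begin{equation} \label{eq:hF}
h(y,z)=y, \qquad F(y,z)=z.
\end{equation}
Near $u(t_0)$ we have $U=\{(y,\Psi(y,\xi))\}$, so there $h$ is a submersion and
$F$ is locally biholomorphic. Thus
$E=\{t : u(t) \in \Crit h \cup \Crit F\}$ is a proper analytic, hence discrete,
subset of $\Delta$. Let $U^*$ and $E^*$ be the complex conjugates of $U$ and
$E$, and set
\begin{equation}
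\sN=\{(u,v) \in U \times U^* : h(u)=\bar h(v)\}, \qquad
\Phi(u,v)=\bigl(F(u),\bar F(v)\bigr).
\end{equation}
The points $a(t,t')=(u(t),\bar u(t'))$ lie in $\sN$.

Let $(t,t')$ belong to the connected set
$\Omega=\Delta^2 \setminus (E \times E^*)$. One of $h$ and $\bar h$ is then a
submersion, so $\sN$ is a manifold of dimension $2n-d$ near $a(t,t')$. By
\eqref{eq:flat}, $r \circ \Phi$ vanishes on $\sN$ near $a(t_0,\bar t_0)$. By
the identity theorem it vanishes on $\sN$ near $a(t,t')$. Moreover
$\Phi|_{\sN}$ is an immersion at $a(t,t')$. Indeed, suppose by symmetry that
$t \notin E$, and let $(\alpha,\beta)$ be tangent to $\sN$ and in the kernel of
$d\Phi$. Then $dF(\alpha)=0$ gives $\alpha=0$. So $d\bar h(\beta)=0$ and
$d\bar F(\beta)=0$, and $\beta=0$ by \eqref{eq:hF}. Hence
$\Phi \colon \sN \to \sM$ is locally biholomorphic at $a(t,t')$, and so is
\begin{equation} \label{eq:bigmap}
U \times U^* \to \C^{2n}, \qquad
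(u,v) \mapsto \bigl(h(u)-\bar h(v),\ \ell(\Phi(u,v))\bigr).
\end{equation}

The Jacobian determinant of \eqref{eq:bigmap}, taken in local coordinates and
composed with $a$, is a holomorphic function of two variables whose zeros lie
in the discrete set $E \times E^*$. It therefore has no zeros. So $h-\bar h$
is a submersion and $\Phi|_{\sN}$ is an immersion at $a(0,0)$ as well, and the
identity theorem gives $\Phi(\sN) \subset \sM$ near that point. Restricting to
$v=\bar u$, we find that $N=\{\Im h=0\}$ is a model in $(U,u(0))$ and that $F$
immerses it into $M$. The dimensions agree, so $F|_N$ is a diffeomorphism of
germs.
\end{proof}

For images of generic submanifolds, the next statement is part of
\cite[Theorem 4.1]{LMSSZ}.

\begin{cor}
If $L \subset M$ is a complex subvariety, then $S \cap L$ is a complex
subvariety.
\end{cor}

\begin{proof}
We may assume that $L$ is an irreducible germ at $p$, of positive dimension and
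not contained in $S$. Present $L$ as a branched cover of a ball. The
preimages of the lines through the center cover $L$, so some curve in $L$
through $p$ is not contained in $S$. Take $N$ and $F$ from the proof above,
and write the inverse of $F|_N$ as $z \mapsto (y(z),z)$. The real-analytic map
$y$ is real valued, and it is holomorphic on $L_{\mathrm{reg}} \setminus S$.
Hence it is constant on $L$. By \eqref{eq:S},
$S \cap L=\{z \in L : (0,z) \in \Crit h \cup \Crit F\}$.
\end{proof}

\section{The CR singular set} \label{section:sing}

Fix $n>d \geq 2$. We call a germ $K \subset \C^n$ of a real-analytic CR
submanifold \emph{admissible} if it is not generic and satisfies at least one
of the following conditions.
\begin{enumerate}[(a)]
\item $\dim_\R K<2n-d$ and $K$ is foliated by complex manifolds of dimension
$k$.
\item $\dim_\R K=2n-d-2$ and $K$ is foliated by complex manifolds of dimension
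$k-1$.
\item $K$ is equivalent to $\R^s \times \C^j \times \{0\}$, where either
$1 \leq j \leq k-1$ and $0 \leq s \leq d-2$, or $j=0$ and $s=d-2$.
\end{enumerate}

\begin{thm} \label{thm:main}
Let $n>d \geq 2$.
\begin{enumerate}[(i)]
\item Let $M \subset \C^n$ be a connected real-analytic Levi-flat submanifold
of codimension $d$ that is generic at some point. Then the germ of its CR
singular set $S$ is admissible at every point of an open dense subset of $S$.
\item Every admissible germ is the CR singular set of a germ of such an $M$. In
cases {\rm (a)} and {\rm (b)}, $M$ can be chosen to be a diffeomorphic image of
$(\R^d \times \C^k,0)$ under a holomorphic map.
\end{enumerate}
\end{thm}

For example, when $k=1$ condition (b) only prescribes the dimension. So every
real-analytic CR manifold of dimension $d$ is locally the CR singular set of a
Levi-flat image in $\C^{d+1}$. Let
$\Sigma=\{\Im z_2=\abs{z_1}^2\} \subset \C^2$ be the Heisenberg hypersurface.

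\begin{cor} \label{cor:main}
Let $M$ be as in the theorem and let $p \in S$.
\begin{enumerate}[(i)]
\item If $d=2$, then $S$ is Levi-flat wherever it is a CR submanifold.
\item If the germ $(S,p)$ is a CR submanifold that is not Levi-flat, then its
dimension is at least $2k+\min(3,d-2)$. For all $n>d \geq 3$ this bound is
attained by an image of $\R^d \times \C^k$.
\item The real dimension of $(S,p)$ is at least $\min(2,d-2)$, and this bound
is attained for all $n>d \geq 2$.
\end{enumerate}
\end{cor}

\begin{proof}
A CR manifold that is foliated by complex $j$-manifolds and is not Levi-flat has
CR dimension at least $j+1$, and so real dimension at least $2j+3$. A nonflat
admissible germ therefore has dimension at least $2k+3$ in case (a), which
forces $d \geq 4$. In case (b) it has dimension $2k+d-2 \geq 2k+1$, which
forces $d \geq 3$. The Levi form is continuous, so we get (i) and the bound in
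(ii). The germs $\Sigma \times \R^{d-3} \times \C^{k-1}$ for $d \geq 3$ and
$\Sigma \times \C^k$ for $d \geq 4$ are admissible and show sharpness. The
bound in (iii) is read off from (a)--(c), and the germs $\C$ and $\R^{d-2}$ are
admissible.
\end{proof}

When $d=3$, the nonflat admissible germs are exactly the nonflat real
hypersurfaces of $\C^{n-2}$ foliated by complex $(n-4)$-manifolds. They fall
in the case marked $\dagger$ in \cite[Section~5]{LMSSZ}.

We prove part (i) of the theorem here and part (ii) in
Section~\ref{section:examples}. Recall the notation $S_k$ from
Lemma~\ref{lemma:F}.

\begin{prop} \label{prop:dich}
If $p \in S \setminus S_k$, then either $M$ is a model at $p$, or $p$ is a
limit of points near which $S$ is a submanifold satisfying {\rm (b)}. In
particular, $M$ is a model at every point where $\dim_\R S<2k$.
\end{prop}

\begin{proof}
As $p \in M_k \setminus S_k$, some complex curve in $M$ through $p$ is not
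contained in $S$. Write $M=F(N)$ by Theorem~\ref{thm:disc}, and suppose that
$F$ is not invertible. Then $H=\Crit F$ is a hypersurface through $0$. The
variety $H \cap h^{-1}(0)$ lies in $N$, and $F$ maps it injectively onto a
complex variety in $S$. Its dimension is thus at most $k-1=\dim H-d$. Hence,
near $0$, the map $h|_H$ is open and its fibers have pure dimension $k-1$.

Let $H' \subset H$ be the nowhere dense subvariety where $H$ is singular or
$h|_H$ is not a submersion. The $y \in \C^d$ with
$\dim (H' \cap h^{-1}(y)) \geq k-1$ lie in a countable union of complex
submanifolds of positive codimension, which meets $\R^d$ in a null set. So
there are points of $H \setminus H'$ arbitrarily close to $0$ at which $h$ is
real. Near such a point $\Crit h$ is empty, and $N \cap H=(h|_H)^{-1}(\R^d)$ is
a manifold of dimension $2(k-1)+d$ foliated by the fibers of $h|_H$. Now apply
\eqref{eq:S}.
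\end{proof}

In the next proof we intersect Segre varieties in the manner of Diederich and
Forn\ae ss~\cite{DF}. We also use that a globally subanalytic set has a finite
cylindrical decomposition into real-analytic cells, compatible with any finite
family of such sets; see \cite{DM}.

\begin{lemma} \label{lemma:fol}
If $K \subset \C^n$ is a real-analytic submanifold with $K_k=K$, then some
nonempty open subset of $K$ is foliated by complex $k$-manifolds.
\end{lemma}

\begin{proof}
Let $K$ be given in a ball $B$ about $0 \in K$ by real equations
$\varrho(z,\bar z)=0$, with $\varrho$ holomorphic near
$\overline B \times \overline B$. Let $B'$ be a smaller concentric ball. For
$w=(w_1,\dots,w_l) \in B^l$ put
$W_w=\{z \in B' : \varrho(z,\bar w_1)=\dots=\varrho(z,\bar w_l)=0\}$. Given an
irreducible local complex variety $L \subset K \cap B'$, let
\[
L'=\{b \in B : \varrho(a,\bar b)=0 \text{ for all } a \in L\}, \qquad
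W=\{z \in B' : \varrho(z,\bar b)=0 \text{ for all } b \in L'\}.
\]
By polarization $L \subset L'$. Since $\varrho$ is real, it follows that
$L \subset W \subset L'$, and so $W \subset K$. By the Noether property,
$W=W_w$ for some finite tuple $w$.

Thus $K \cap B'$ is covered by the projections of the globally subanalytic sets
\[
I_l=\{(w,z) \in B^l \times B' : z \in W_w \subset K,\ \dim_\C (W_w,z) \geq k\},
\]
and one of these projections has interior in $K$. Decompose this $I_l$ into
cells, cylindrically over $B^l$, so that $\dim (W_w,z)$ is constant on each
cell. The cells whose fibers over $B^l$ have real dimension
$2\dim_\C(W_w,z)$ have dense union in $I_l$, and their fibers are complex
manifolds. One of these cells therefore projects onto a set with interior in
$K$, and the projection is a submersion at some point. Restrict $w$ to a
submanifold of the base of the cell so that this projection becomes a local
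diffeomorphism. The fibers then foliate an open subset of $K$ by complex
manifolds of dimension at least $k$. By \eqref{eq:param} we can subdivide the
leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm (i)}]
The set $S$ is a CR submanifold on an open dense subset, and there it is not
generic because $T_pS \subset T_pM$. Admissibility is an open condition, so it
suffices to find one admissible point in each nonempty open subset of this CR
part. By Lemmas~\ref{lemma:F} and~\ref{lemma:fol} and
Proposition~\ref{prop:dich}, we may assume that $S_k$ is empty and that
$M=\{\Im h=0\}$ is a model. We show that (c) holds at some point.

Let $X$ be the intrinsic complexification of $S$, that is, the complex manifold
in which $S$ is generic. As $S=M \cap \Crit h$, we have $X \subset \Crit h$
and $S=M \cap X$. Move to a point $p \in S$ near which $h|_X$ has constant rank
$s$, let $j=\dim X-s$, and normalize $h(p)=0$. The space
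$dh(T_pS) \subset \R^d$ spans $dh(T_pX)$ over $\C$, so it has dimension $s$.
The fiber of $h|_X$ through $p$ lies in $S$. Hence $j \leq k-1$ and
$\dim_\R S \geq 2j+s$. Some $s$ components of $h$ are part of a coordinate
system on $X$, and they are real on $S$. So $S$ is equivalent to
$\R^s \times \C^j$.

Let $V=dh_p(\C^n)$, a proper subspace of $\C^d$. Since $\Im h$ is a submersion,
\begin{equation} \label{eq:V}
V+\R^d=\C^d .
\end{equation}
So $V+\overline V=\C^d$ and $\dim(V \cap \overline V)=2\dim V-d \leq d-2$. As
$V \cap \overline V$ contains the complexification of $dh(T_pS)$, we get
$s \leq d-2$.

It remains to show that $s \geq d-2$ if $j=0$. In this case $p$ is isolated in
$\Crit h \cap h^{-1}(0)=S \cap h^{-1}(0)$, so $h$ is finite on $\Crit h$ near
$p$. The $d \times n$ matrices of rank less than $d$ have codimension $k+1$.
Hence $\Crit h$ has an irreducible component $C$ at $p$ of dimension at least
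$d-1$. By Sard's theorem, $\Gamma=h(C)$ is a hypersurface germ $\{f=0\}$ in
$\C^d$. At a general point $x \in C$, the hyperplane $T_{h(x)}\Gamma$ is
contained in the proper subspace $dh_x(\C^n)$, and so equals it. Consequently
every limit at $0$ of tangent hyperplanes to $\Gamma$ contains $V$.

Every hyperplane tangent to the tangent cone of $\Gamma$ at a regular point is
such a limit; see \cite{LT}. So the tangent cone is invariant under translation
by $V$, and so is the lowest order homogeneous part $f_\nu$ of $f$. Choose $b$
with $f_\nu(b) \neq 0$. By \eqref{eq:V} there is a real linear map
$\Lambda \colon \C \to \R^d$ with $\Lambda(\lambda)-\lambda b \in V$. It is
injective, and
\[
f(\Lambda(\lambda))=f_\nu(b)\lambda^\nu+O(\abs{\lambda}^{\nu+1}).
\]
This function has winding number $\nu>0$ on small circles. Therefore $f$ has a
zero near $0$ on the real plane $y+\Lambda(\C)$ for every small $y \in \R^d$,
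and $\dim_\R(\Gamma \cap \R^d) \geq d-2$. Since
$\Gamma \cap \R^d \subset h(S)$, we obtain $s \geq d-2$.
\end{proof}

\section{Codimension two} \label{section:two}

When $d=2$, the hypothesis of Theorem~\ref{thm:disc} can be removed. Put
$m=n-1$.

\begin{thm} \label{thm:two}
Let $d=2$ and $p \in S$. There are holomorphic coordinates
$(z,w) \in \C^m \times \C$ centered at $p$ and holomorphic germs $g$ and $R$,
with $g(0,w) \equiv 0$ and $g(z,0) \not\equiv 0$, such that
$(z,w) \mapsto (z,R(z,w))$ maps
\begin{equation}
N=\{\bar w=g(z,w)\}
\end{equation}
diffeomorphically onto $(M,p)$.
\end{thm}

Here $N$ is a model, with $h=(w+g,\,i(w-g))$. In particular, the Levi foliation
of $M$ has two real-analytic first integrals, independent on $M \setminus S$,
in a full neighborhood of $p$ in $M$.

\begin{proof}
Write $M$ as $w=\rho(z,\bar z)$. After subtracting a holomorphic function from
$w$ we have $\rho(z,0) \equiv 0$, and $\rho \not\equiv 0$ as $M$ is not complex.
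We use $(z,\zeta) \in \C^m \times \C^m$ as coordinates on $\sM$ and write
$f^*(z,\zeta)=\overline{f(\bar\zeta,\bar z)}$. Thus
$\rho^*(0,\zeta) \equiv 0$. Put
\[
X_{ij}=\rho_{\zeta_i}\partial_{\zeta_j}-\rho_{\zeta_j}\partial_{\zeta_i},
\qquad
Y_{ij}=\rho^*_{z_i}\partial_{z_j}-\rho^*_{z_j}\partial_{z_i}.
\]
Let $\sA \subset \C\{z,\zeta\}$ be the ring of germs annihilated by all
$X_{ij}$. Then $\sA^*$ is the ring annihilated by all $Y_{ij}$. We will find
$\omega \in \sA \cap \sA^*$ such that $\sA=\C\{z,\omega\}$.

\emph{Step 1: an invariant factor.}
Introduce a third variable $\eta \in \C^m$. The germ
$\rho(z,\eta)-\rho(z,\zeta)$ vanishes on the diagonal $\{\eta=\zeta\}$, and its
differential does not vanish identically there. So exactly one of its
irreducible factors, say $\theta(z,\zeta,\eta)$, vanishes on the diagonal. By
uniqueness, exchanging $\zeta$ and $\eta$ multiplies $\theta$ by a unit. We
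claim that
\begin{equation} \label{eq:div}
\theta \ \text{ divides } \ X_{ij}\theta, \quad Y_{ij}\theta, \quad
\text{and} \quad f(z,\eta)-f(z,\zeta) \ \text{ for } f \in \sA .
\end{equation}
As $\theta$ is irreducible, it is enough to check that these functions vanish on
$\{\theta=0\}$ near the points $(z_0,\bar z_0,\bar z_0)$ that come from
$M \setminus S$. There we also have the coordinates $(y,\xi,\xi')$ of
\eqref{eq:flat}, with $(z,\rho)=\Psi(y,\xi)$ and
$(\zeta,\rho^*)=\bar\Psi(y,\xi')$. The equation $\theta=0$ says that the points
$(z,\zeta)$ and $(z,\eta)$ of $\sM$ have the same $(y,\xi)$. Elements of $\sA$
are functions of $(y,\xi)$, which gives the last assertion. Equivalently,
$\theta=0$ says that $\eta$ is the first component of $\bar\Psi(y,\xi'')$ for
some $\xi''$. This condition involves only $y$ and $\eta$, which are
annihilated by $X_{ij}$ and $Y_{ij}$. The claim follows.

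\emph{Step 2: $\theta(0,\zeta,\eta) \not\equiv 0$.}
Suppose otherwise. Then some $\theta_{z_j}$ has lower order in $z$ than
$\theta$, and so is not divisible by $\theta$. Nor does $\theta$ divide
$\rho^*(z,\zeta)$, as we see by setting $\eta=\zeta$. Hence
\[
Z=\{\theta=0,\ \rho^*\,d_z\theta=0\}
\]
has codimension at least 2. Fix a small $(\zeta,\eta)$ over which the fiber of
$Z$ has dimension at most $m-2$. The zero set of $\theta(\cdot,\zeta,\eta)$ has
an irreducible component $W$ through $z=0$ of dimension at least $m-1$. On the
dense subset $W \setminus Z$ we have $d_z\theta \neq 0$ and $\rho^* \neq 0$,
while $d_z\rho^* \wedge d_z\theta=0$ by \eqref{eq:div}. So
$\rho^*(\cdot,\zeta)$ is a nonzero constant on $W$. This contradicts
$\rho^*(0,\zeta)=0$.

\emph{Step 3: a first integral.}
Let $\rho_0$ be the homogeneous part of $\rho$ of lowest degree in $z$. Since
$\rho_0(z,0) \equiv 0$, the corresponding part of $\rho(z,\eta)-\rho(z,\zeta)$
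is $\rho_0(z,\eta)-\rho_0(z,\zeta)$. By Step 2 it is divisible by
$\theta(0,\zeta,\eta)$. Setting $\zeta=0$ gives
$\theta(0,0,\eta) \not\equiv 0$.

After a linear change of $\eta$, the germ $\theta$ is therefore a unit times a
Weierstrass polynomial $P$ in $\eta_m$. By \eqref{eq:div}, $P$ divides
$X_{ij}P$ and $Y_{ij}P$. These have lower degree in $\eta_m$ than $P$, so they
vanish. Thus
\[
\omega(z,\zeta)=P(z,\zeta,0)
\]
belongs to $\sA \cap \sA^*$. We have $\omega(z,0) \equiv 0$, and
$\omega(0,\zeta) \not\equiv 0$ by the symmetry of $\theta$.

\emph{Step 4: $\sA=\C\{z,\omega\}$.}
Let $f \in \sA$. By \eqref{eq:div} with $\eta=0$, we have
$f=f(z,0)+\omega f_1$, and $f_1 \in \sA$. Iterating, we get
$f=\hat f(z,\omega)$ for a formal power series $\hat f$. Choose $v \in \C^m$
such that $\omega(0,tv)$ has finite order $\nu$ in $t$. By Weierstrass division
by $\omega(z,tv)-w$, every series in $(z,t)$ is uniquely of the form
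$\sum_{l<\nu} a_l(z,\omega(z,tv))\,t^l$. This holds both for formal and for
convergent series. Applying it to $f(z,tv)$ shows that $\hat f=a_0$ converges.

Now $\rho$ and $\omega^*$ belong to $\sA$, so $\rho=R(z,\omega)$ and
$\omega^*=g(z,\omega)$ for some holomorphic $R$ and $g$. From
$\omega^*(0,\zeta) \equiv 0$ we get $g(0,w) \equiv 0$, and
$g(z,0)=\omega^*(z,0) \not\equiv 0$. By the implicit function theorem, $N$ is a
graph over the $z$-space. It contains the graph $w=\omega(z,\bar z)$, so the
two coincide, and the theorem follows.
\end{proof}

As an application, the Levi-flats of type A.$m$ in the list of \cite{GL} have no
invariants beyond their quadratic part. Compare the theorem of Burns and
Gong~\cite{BG} on Levi-flat perturbations of the cone
$\Re(z_1^2+\dots+z_n^2)=0$.

\begin{cor}
Let $m \geq 2$. A real-analytic Levi-flat
$w=\bar z_1^2+\dots+\bar z_m^2+O(\abs{z}^3)$ is biholomorphically equivalent at
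$0$ to the quadric $w=\bar z_1^2+\dots+\bar z_m^2$.
\end{cor}

\begin{proof}
The quadratic part of $\rho(0,\zeta)=R(0,\omega(0,\zeta))$ has rank at least 2,
which forces $R_w(0) \neq 0$. So $M$ is equivalent to $N$, and
$g(z,0)=\omega^*(z,0)$ has a nondegenerate critical point. By the Morse lemma
with parameter $w$, we may assume that $g=\sum z_j^2+e(w)$ with $e=O(w^2)$. The
new coordinate $w'=w-\bar e(g(z,w))$ satisfies
$\overline{w'}=g-e(w)=\sum z_j^2$ on $N$.
\end{proof}

\section{Examples} \label{section:examples}

We first construct Levi-flats with a prescribed CR singular set.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm (ii)}]
In cases (a) and (b), choose coordinates in which the intrinsic
complexification of $K$ is $\C^a \times \{0\}$. The map \eqref{eq:param}
extends to a holomorphic submersion $G \colon (\C^{s+j},0) \to (\C^a,0)$. Put
$l=s+j-a$, and choose a linear map $\eta$ to $\C^l$ such that $(G,\eta)$ is a
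coordinate system. If $l=0$, we may assume $K=\R^s \times \C^j \times \{0\}$.
In each case we give a holomorphic germ $F$ that immerses $\R^d \times \C^k$,
and compute its Jacobian $J_F$. The image is Levi-flat, and by \eqref{eq:S} its
CR singular set is the image of the zeros of $J_F$ in $\R^d \times \C^k$. That
this set is $K$, up to the order of the coordinates, will be visible from the
formulas.

In case (a) we have $j=k$ and $s<d$. Write $x=(x',x'') \in \R^s \times \R^{d-s}$
and $Q(x)=x_{s+1}^2+\dots+x_d^2$. If $l \geq 1$, take
\[
F(x,\xi)=\bigl(G(x',\xi),\ x'',\ Q(x)\,\eta(x',\xi)\bigr).
\]
Then $J_F$ is a unit times $Q^l$. If $l=0$, take
\begin{gather*}
F(x,\xi)=(x_1+ix_d,\ x_2,\dots,x_{d-1},\ \psi(x),\ \xi), \\
\psi(x)=\int_0^{x_d} Q\bigl(x_1+i(x_d-t),x_2,\dots,x_{d-1},t\bigr)\,dt .
\end{gather*}
Then $J_F=\psi_{x_d}-i\psi_{x_1}=Q$.

In case (b) we have $j=k-1$ and $s=d$. Use coordinates
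$(x,\xi,\lambda) \in \R^d \times \C^{k-1} \times \C$. If $l \geq 1$, take
\[
F(x,\xi,\lambda)=\bigl(G(x,\xi),\ \lambda,\ \lambda\,\eta(x,\xi)\bigr).
\]
Then $J_F$ is a unit times $\lambda^l$. If $l=0$, take
$F=(x+\lambda v,\ \xi,\ \lambda^2)$ with $v=(1,i,0,\dots,0)$. Then
$J_F=2\lambda$.

In case (c), let $e=d-2-s$ and use coordinates
$(z,\xi,u,v,w) \in \C^{k-j+1} \times \C^j \times \C^s \times \C^e \times \C$.
Let $M$ be the model
\[
\Im u=0, \quad \Im v=0, \quad
\bar w=z_1^2+\dots+z_{k-j+1}^2+\xi_1(v_1^2+\dots+v_e^2).
\]
The last term is omitted if $e=0$, in particular if $j=0$. The CR singular
points are those where the derivatives of the right-hand side in $z$ and $\xi$
vanish. So $S=M \cap \{z=0,\ v=0\}=\R^s \times \C^j \times \{0\}$.
\end{proof}

\begin{example}
For all $n>d \geq 4$ there is a Levi-flat that is not an image of a model. Use
coordinates $(z,\xi,u,w) \in \C^3 \times \C^{k-1} \times \C^{d-4} \times \C^2$,
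put $\mu(z)=(z_1^2z_3,\ z_1z_2z_3,\ z_2^2z_3)$, and let $M$ be given by
\[
\Im u=0, \qquad w_1=\mu_1(\bar z)+z_1\mu_2(\bar z), \qquad w_2=\mu_3(\bar z).
\]
It is generic at a general point. It is Levi-flat: along the leaves $\xi$ is
free and $z$ moves in an orbit $(\lambda z_1,\lambda z_2,\lambda^{-2}z_3)$. A
real-analytic germ at $0$ that is constant on the leaves is a power series in
$\mu(z)$, $\mu(\bar z)$, and $u$.

Suppose that $M=F(N)$ at $0$, and let $y=h \circ (F|_N)^{-1}$. This map is
constant on the leaves, so $dy_0$ vanishes on the $(z,\xi)$-space, which is the
complex tangent space of $M$. As $\ker dh_0$ is the complex tangent space of
$N$, it follows that $dF_0$ maps $\ker dh_0$ isomorphically onto the
$(z,\xi)$-space. Hence $(z,\xi,u) \circ F$ together with two components of $h$,
say $h_1$ and $h_2$, is a coordinate system. Therefore $w$ is a holomorphic
function of $(z,\xi,u,y_1,y_2)$ on $M$. Set $\xi=0$ and $u=0$, and compare the
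terms of degree 3 in $\bar z$. We obtain
\[
\begin{bmatrix} 1 & z_1 & 0 \\ 0 & 0 & 1 \end{bmatrix}=A(z)\,C(z),
\]
where $A$ is a $2 \times 2$ matrix, and $C$ is the $2 \times 3$ matrix of
coefficients of $\mu(\bar z)$ in $(y_1,y_2)$. Then $A$ is invertible, and
$\ker C$ is spanned by $(-z_1,1,0)$. But $C$ is constant along the orbits and
$z_1$ is not, a contradiction.
\end{example}

By a \emph{Levi-flat stratification} we mean a locally finite partition into
connected real-analytic Levi-flat CR submanifolds such that the closure of each
stratum is a union of strata.

\begin{example} \label{ex:strat}
Consider the map of $\C^4$ given by
\[
F(x)=\bigl(x_1+ix_2,\ x_3+i(x_1^2+x_2^2),\ x_4,\ x_1x_4\bigr).
\]
The closed submanifold $K=F(\R^4)$ is totally real off $D=\{z_3=0\}$, and its CR
singular set is $K \cap D=\Sigma \times \{0\}$. Off $D$, the map $F$ has the
holomorphic inverse
\[
\varphi_1=z_4/z_3, \quad \varphi_2=-i(z_1-\varphi_1), \quad
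\varphi_3=z_2-iz_1(2\varphi_1-z_1), \quad \varphi_4=z_3 .
\]
Each $\abs{z_3}^2\Im\varphi_j$ is a real polynomial. Let $H_j$ be its zero set.
Then $H=H_1 \cup \dots \cup H_4$ is an algebraic Levi-flat hypervariety.

Suppose that a neighborhood of $0$ in $H$ has a Levi-flat stratification. By
analyticity, each 7-dimensional stratum lies in one $H_j$. The closure $H_j'$
of $H_j \setminus D$ is then the union of the closures of the 7-dimensional
strata in $H_j$, and so it is a union of strata. The same is true of
$H_1' \cap \dots \cap H_4'$, which agrees with $K$ off $D$. Thus a stratum
meeting $K \setminus D$ has an open piece in $K$, and so lies in $K$. Taking
closures, we see that $K$ is a union of strata. The 4-dimensional ones are open
in $K$ and CR, so they miss $K \cap D$. Hence $\Sigma \times \{0\}$ is covered
by strata of dimension at most 3, and it shares an open set with one of them.
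That stratum is not Levi-flat, a contradiction.
\end{example}

\end{document}
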